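\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{Supp}

\title{Orbit segments and energy levels in non-convex Mather theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisgaard showed that the Clarke subgradients of the homogenized spectral invariant $\sigma:H^1(M;\R)\to\R$ of a monotone Lagrangian are rotation vectors of invariant measures. We prove that every extreme subgradient at $c$ is a limit of rotation vectors of single orbit segments, with no convex combinations. For autonomous $H$ we deduce that every subgradient is realized by a measure on the energy level $\{H=\sigma(c)\}$, as in Carneiro's theorem for Tonelli Hamiltonians. Examples show that ``extreme'' cannot be omitted, and that segments cannot be replaced by entire orbits, even for almost every $c$.

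With an elementary substitute for $\sigma$, the same results hold for every stably non-displaceable compact set. This version needs neither monotonicity nor Floer homology.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M,\omega)$ be a symplectic manifold and $H$ a Hamiltonian on it. We ask which rotation vectors must occur along orbits of $H$, and on which energy levels. For a Tonelli Hamiltonian on a cotangent bundle, Mather's function $\alpha:H^1(M;\R)\to\R$ gives an answer in three parts.
\begin{enumerate}
\item[(I)] Every subgradient of $\alpha$ at $c$ is the rotation vector of an invariant measure \cite{Mather}.
\item[(II)] If $H$ is autonomous, this measure can be taken on the level $\{H=\alpha(c)\}$ \cite{Carneiro}.
\item[(III)] If $\alpha$ is differentiable at $c$, then $d\alpha(c)$ is the rotation vector of an ergodic measure, and hence of an orbit.
\end{enumerate}
Viterbo \cite{ViterboH} and Monzner--Vichery--Zapolsky \cite{MVZ} identified $\alpha$ with a homogenized spectral invariant, which makes sense without convexity. Statement (I) was then proved for non-convex $H$ by Viterbo on $T^*\T^n$ \cite{ViterboM}, by Vichery on all cotangent bundles \cite{Vichery}, and by Bisgaard for monotone Lagrangians in closed manifolds \cite{Bisgaard}. Outside $T^*\T^n$, the measures in these works are built from convex combinations of different orbit segments. They may therefore be spread over many energy levels, and the construction gives no single segment which moves with the prescribed rotation vector.

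We settle (II) and (III) in Bisgaard's setting. Statement (II) is true. Statement (III) is true for arbitrarily long orbit segments, but for entire orbits it can fail on an open set of classes $c$. We then remove the Floer-theoretic hypotheses. The main tool is a maximum formula (Theorem \ref{thmmax}): the homogenized spectral invariant of a family of Hamiltonians, viewed as one Hamiltonian on a larger manifold, is the maximum of the homogenized invariants of its members.

Section \ref{secFloer} states the results which use spectral invariants, and Section \ref{secconvex} shows that they are sharp. Section \ref{secsoft} treats stably non-displaceable sets. Background and proofs are in Sections \ref{secprelim} and \ref{secproofs}.

\medskip\noindent
\textit{Setting and notation:} $M$ is connected and has no boundary, $S^1=\R/\Z$, and $\iota_{X_H}\omega=-dH$. Hamiltonians $H\in C^\infty(S^1\times M)$ are constant outside a compact set and are not normalized. We put $H^{(k)}_t=kH_{kt}$ for $t\in[0,1]$.

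We fix closed $1$-forms $\eta_1,\dots,\eta_\nu$ representing a basis of $H^1(M;\R)$, and assume that the vector fields given by $\iota_{X_{\eta_j}}\omega=\eta_j$ have complete flows $\psi^j$. Such forms exist if $M$ is closed or Liouville \cite{Bisgaard}. For $c=\sum c_j[\eta_j]$ and a compact set $L\subset M$ let
\[
\psi_c=\psi^1_{c_1}\cdots\psi^\nu_{c_\nu},\qquad L_c=\psi_c(L).
\]
A \emph{chord of $L$ of length $T$} is an orbit segment $\gamma:[0,T]\to M$ with both ends on $L$. Invariant measures are compactly supported probability measures. They live on $M$ if $H$ is autonomous and on $S^1\times M$ otherwise. The rotation vectors $\rho(\gamma),\rho(\mu)\in H_1(M;\R)$ of a segment and of a measure are given by
\[
\langle[\eta_j],\rho(\gamma)\rangle=\frac1T\int_\gamma\eta_j,\qquad
\langle[\eta_j],\rho(\mu)\rangle=\int\eta_j(X_H)\,d\mu .
\]

\section{Mather--Floer theory along single orbit segments}
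\label{secFloer}
Let $M$ be closed. Let $L\subset M$ be a closed connected monotone Lagrangian with minimal Maslov number at least $2$ and $QH_*(L;\Z_2)\neq0$. Write $l_L$ for the Leclercq--Zapolsky spectral invariant of the unit \cite{LZ}.

\begin{defi}[\cite{Bisgaard}]
\label{defsigma}
The function $\sigma=\sigma_{H:L}:H^1(M;\R)\to\R$ is
\begin{equation}
\label{eqsigma}
\sigma(c)=\lim_{k\to\infty}\frac{l_L(H^{(k)}\circ\psi_c)}{k}.
\end{equation}
\end{defi}

This function is locally Lipschitz. We write $\partial\sigma(c)\subset H_1(M;\R)$ for its Clarke subdifferential and $\partial^+\sigma(c)$ for its set of limiting supergradients (Section \ref{secsuper}). The set $\partial^+\sigma(c)$ contains all extreme points of $\partial\sigma(c)$, and it contains $d\sigma(c)$ whenever this exists.

\begin{thm}
\label{thmmain}
Let $H\in C^\infty(S^1\times M)$, $c\in H^1(M;\R)$ and $h\in\partial^+\sigma(c)$.
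\begin{enumerate}
\item[a)] There are classes $c_k\to c$ and chords $\gamma_k$ of $L_{c_k}$ of length $k$, one for each $k\in\N$, such that $\rho(\gamma_k)\to h$.
\item[b)] If $H$ is autonomous, there are classes $c_k\to c$ and chords $\gamma_k$ of $L_{c_k}$ of length $T_k$, with $T_k/k\to1$, such that
\[
\rho(\gamma_k)\to h\quad\text{and}\quad H(\gamma_k)\to\sigma(c).
\]
\end{enumerate}
\end{thm}

\begin{cor}
\label{cormeasure}
Every $h\in\partial\sigma(c)$ is the rotation vector of an invariant measure $\mu$. If $H$ is autonomous, $\mu$ can be chosen with
\[
\supp(\mu)\subset\{H=\sigma(c)\}.
\]
If moreover $h\in\partial^+\sigma(c)$, one can also arrange that every continuous first integral of $H$ is constant on $\supp(\mu)$.
\end{cor}

\begin{rem}
The main theorem of \cite{Bisgaard} is the first sentence of Corollary \ref{cormeasure} for autonomous $H$. The closest predecessor of Theorem \ref{thmmain}a) is due to Viterbo \cite{ViterboM}. On $T^*\T^n$ he finds orbit segments, for infinitely many $k$, whose rotation vectors tend to a given element of what he calls the strong differential of $\sigma$. That set is defined differently from $\partial^+\sigma$, and we do not claim to recover all of it. His work rests on the convergence of the rescalings $H(kt,kq,p)$, which are special to the torus. To our knowledge Theorem \ref{thmmain}a) is new outside that case, and the energy statements do not appear in \cite{Bisgaard,Vichery,ViterboM}.
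\end{rem}

The next statement does not mention $\sigma$, and shows what is gained by avoiding convex combinations.

\begin{cor}
\label{corball}
Let $V\subset H^1(M;\R)$ be a subspace with a norm, and let $r,\Delta>0$. Suppose that $H\geq\Delta$ on $S^1\times L$, and that $H\leq0$ on $S^1\times L_c$ for all $c\in V$ with $|c|=r$. Then for every $h\in V^*$ with $|h|\leq\Delta/r$ there are orbit segments $\gamma_k$ of length $k$ with $\rho(\gamma_k)|_V\to h$.
\end{cor}

The radius $\Delta/r$ is optimal, as one sees from Hamiltonians on $\T^{2n}$ which depend only on the momenta. Compare Polterovich's theorem \cite{Polterovich}, which produces an invariant measure with large rotation in one given direction.

\subsection{The case of cotangent bundles}
Let $L$ be the zero section of $(T^*Q,d\lambda)$, with $Q$ closed and connected, and take the $\eta_j$ to be pulled back from $Q$. Define $\sigma$ by (\ref{eqsigma}), with $l_L$ the invariant $\ell_+$ of \cite{MVZ}. This is the function studied in \cite{Vichery}.

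\begin{thm}
\label{thmcot}
Theorem \ref{thmmain} and Corollaries \ref{cormeasure} and \ref{corball} hold in this setting. The chords in Theorem \ref{thmmain} can be chosen so that the mean of $H-\lambda(X_H)$ along $\gamma_k$ tends to $\sigma(c)-\langle c,h\rangle$. The measures in Corollary \ref{cormeasure} can be chosen with $\int (H-\lambda(X_H))\,d\mu=\sigma(c)-\langle c,h\rangle$.
\end{thm}

\section{Comparison with the convex theory}
\label{secconvex}
The Tonelli case suggests two improvements of Theorem \ref{thmmain}. One might hope to realize all of $\partial\sigma(c)$ by orbit segments. One might also hope for (III), at least for almost every $c$. Both fail.

\subsection{The examples}
Let $S^2\subset\R^3(x,y,z)$ be the unit sphere, with area form $\omega_0$ and equator $E$. Consider
\[
M_n=S^2\times\T^2(u,w)\times\T^{2n}(\theta,p),\qquad \omega=\omega_0+dw\wedge du+dp\wedge d\theta,
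\]
with $L=E\times\{w=0\}\times\{p=0\}$. This pair satisfies the hypotheses of Theorem \ref{thmmain}. Take the $\eta_j$ to be the coordinate forms of the tori. Let $c'\in\R^n$ be the vector of coefficients of the $[d\theta_j]$ in $c$, and let $e_j\in H_1(M_n;\R)$ be the class of the $\theta_j$-circle. Put $a(u)=\frac1{2\pi}\sin2\pi u$.

For the first example let $f_1,f_2:S^1\to[0,1]$ be smooth, with disjoint supports and maximum $1$. On $M_2$ put
\[
H_1=f_1(u)\big(1+a(p_1)\big)+f_2(u)\big(1+a(p_2)\big).
\]
For the second let $J\subset S^1$ be any open arc of length less than $1$. Choose a smooth $f:S^1\to(0,\infty)$ with $f'\leq1$ everywhere and $f'=1$ on $J$. On $M_1=S^2\times\T^4$ put
\[
H_2=\big(1+a(u)\big)xz+a(u)y+\tfrac14f(p)(3+\cos2\pi u).
\]
The following lemma is proved in Section \ref{secexproof}.

\begin{lemma}
\label{lemex}
$\sigma_{H_1:L}(c)=1+\max\{a(c_1'),a(c_2')\}$ and $\sigma_{H_2:L}(c)=f(c')$.
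\end{lemma}

\begin{prop}
The set $\partial\sigma_{H_1:L}(0)$ is the line segment from $e_1$ to $e_2$. No interior point of it is a limit of rotation vectors of orbit segments of $H_1$.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lemex}. Since $u$ is a first integral and $\dot\theta_j=f_j(u)a'(p_j)$, one of $\theta_1,\theta_2$ is constant on each orbit.
\end{proof}

\begin{prop}
\label{propnoorbit}
On the open set of classes $c$ with $c'\in J$ modulo $\Z$, the function $\sigma_{H_2:L}$ is smooth and has derivative $e_1$. No orbit of $H_2$ has asymptotic rotation vector $e_1$. In particular, no ergodic measure has rotation vector $e_1$.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lemex}. The functions $u$ and $p$ are first integrals, and $\dot\theta=\frac14f'(p)(3+\cos2\pi u)$. An orbit with rotation vector $e_1$ has $\dot\theta=1$, and so $u=0$. On $\{u=0\}$ the motion on $S^2$ is generated by $xz$, and
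\[
\dot w=-(xz+y).
\]
We show that the time average of $\dot w$ is never zero. The critical points of $xz$ are the two saddles $(0,\pm1,0)$ and one extremum in each of the four components of $\{xz\neq0\}$.

If $xz\neq0$, the orbit on $S^2$ is therefore a fixed point or a whole level circle in one of these components. The anti-symplectic reflection $y\mapsto-y$ preserves this orbit and reverses time. So $y$ has average zero, and $\dot w$ has average $-xz\neq0$. If $xz=0$, the orbit converges to a saddle and $\dot w\to\mp1$.

The last claim follows from Birkhoff's ergodic theorem.
\end{proof}

We do not know whether (III) can fail on an open set of classes when $M$ is a cotangent bundle.

\section{Mather theory in the absence of Floer homology}
\label{secsoft}
Now $M$ may be open or closed, and $L\subset M$ is any compact set. We call $L$ \emph{stably non-displaceable} if for no $r\geq0$ can $L\times\T^r$ be displaced by a Hamiltonian diffeomorphism of $M\times T^*\T^r$. Here $\T^r$ is the zero section. (The term is often used for the case $r=1$ alone.) Zero sections of cotangent bundles have this property. So do the heavy sets of Entov--Polterovich, because their products with meridians of $2$-tori are heavy \cite{EP}. Such sets need not be monotone Lagrangians, or even submanifolds.

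Let $N$ be a symplectic manifold and $K,S\in C^\infty([0,1]\times N)$. Suppose that $S$ vanishes for $t$ near $0$ and $1$, and that each function $S_t$ has a complete flow $(\vartheta_t^s)_{s\in\R}$. Put
\begin{equation}
\label{eqgauge}
K^S_t=K_t\circ\vartheta^1_t-\int_0^1(\partial_tS_t)\circ\vartheta_t^s\,ds .
\end{equation}
Equivalently, $K^S+\tau=(K+\tau)\circ\Phi_S$, where $\tau$ is the momentum conjugate to $t$ and $\Phi_S$ is the time-one map of $S$ on $N\times T^*[0,1]$. A \emph{gauge transform} of $K$ is the result of finitely many such operations.

\begin{defi}
\label{defsoft}
For a Hamiltonian $K$ on $[0,1]\times M$ let
\[
\hat l_L(K)=\inf\int_0^1\max_{L\times\T^r}K'_t\,dt .
\]
The infimum is over all $r\geq0$ and all gauge transforms $K'$ of the pull-back of $K$ to $M\times T^*\T^r$. Define $\hat\sigma=\hat\sigma_{H:L}$ by (\ref{eqsigma}), with $\hat l_L$ in place of $l_L$.
\end{defi}

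\begin{thm}
\label{thmsoft}
Let $L$ be stably non-displaceable. Then $\hat\sigma$ is well defined and locally Lipschitz. It does not change when $L$ is moved by a Hamiltonian isotopy, and
\begin{equation}
\label{eqcontrol}
\min_{S^1\times L_c}H\leq\hat\sigma(c)\leq\max_{S^1\times L_c}H .
\end{equation}
Theorem \ref{thmmain} and Corollaries \ref{cormeasure} and \ref{corball} hold for $L$, with $\hat\sigma$ in place of $\sigma$.
\end{thm}

\begin{rem}
Definition \ref{defsoft} is modelled on the formula $\alpha(c)=\inf_{\eta\in c}\max_QH\circ\eta$ of \cite{CIPP}, where $\eta$ runs over closed $1$-forms on $Q$. That invariants defined by such an infimum can be spectral for elementary reasons was discovered, in contact geometry, by Allais--Arlove \cite{AA}. Polterovich \cite{Polterovich} used (stable) non-displaceability to produce invariant measures.
\end{rem}

\begin{rem}
The function $\hat\sigma$ also extends Mather's $\alpha$. For autonomous $H$ on $T^*Q$ we have
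\[
\sigma(c)\leq\hat\sigma(c)\leq\inf_{\eta\in c}\max_QH\circ\eta .
\]
Indeed, gauge transforms preserve time-one maps and actions, hence $\ell_+$. Also $\ell_+$ is unchanged by stabilization, and is at most the integral of the maximum over the zero section \cite{MVZ}. This gives the first inequality. The second follows from (\ref{eqcontrol}) and Hamiltonian invariance. For a Tonelli Hamiltonian, flattened above a sufficiently high energy, both outer terms equal $\alpha(c)$ \cite{MVZ,CIPP}.
\end{rem}

If $L$ is displaceable, no function with the invariance property of Theorem \ref{thmsoft} can satisfy (\ref{eqcontrol}) for all $H$. To see this, take $H=0$ on $L$ and $H=1$ on a disjoint Hamiltonian image of $L$. We do not know whether the word ``stably'' is needed for the statements about orbit segments. For (I) and (II) it is not, by a variant of the argument of \cite{Polterovich}.

\begin{prop}
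\label{propkappa}
Let $M$ be closed, $L$ compact and non-displaceable, and $H$ autonomous. Then
\[
\kappa(c)=\inf_{\phi\in\Ham(M,\omega)}\ \max_{\phi(L_c)}H
\]
is Lipschitz and obeys the bounds (\ref{eqcontrol}). Every $h\in\partial\kappa(c)$ is the rotation vector of an invariant measure supported in $\{H=\kappa(c)\}$.
\end{prop}

\section{Preliminaries}
\label{secprelim}
We first recall what we need from \cite{LZ}. Let $Y$ be a Lagrangian in a closed manifold $N$, satisfying the hypotheses at the start of Section \ref{secFloer}. Call a chord of length $1$ \emph{contractible} if it is trivial in $\pi_1(N,Y)$. Such a chord $\gamma$, with a capping $\hat\gamma$, has action $\mathcal A_K=\int_0^1K_t(\gamma)\,dt-\int\hat\gamma^*\omega$. The invariant $l_Y$ has the following properties.
\begin{itemize}
\item $l_Y(K)$ is the action of a capped contractible chord of $K$ (spectrality).
\item $l_Y$ is monotone, commutes with adding constants, and $l_Y(0)=0$. In particular it is Lipschitz in the uniform norm.
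\item $l_Y$ is subadditive under concatenation in time.
\item $l_{Y\times Y'}(K\oplus K')=l_Y(K)+l_{Y'}(K')$ if $Y\times Y'$ is monotone (product formula).
\end{itemize}
The same properties hold for $\ell_+$ on cotangent bundles. There the invariant extends to Hamiltonians with complete flow, by cutting off far from the orbit of the zero section \cite{MVZ}.

Suppose the contractible chords of $K$ are non-degenerate. As in \cite{Bisgaard}, the Floer complex $CF_*(K)$ is generated over $\Z_2$ by capped contractible chords, cappings of equal area being identified. By monotonicity it has finite dimension in each degree. The generators of negative action span a subcomplex, and we denote the quotient by $CF^{\geq0}_*(K)$. By definition, $l_Y(K)<0$ if and only if the unit, which has degree $\dim Y$, vanishes in the homology of this quotient. Continuation maps preserve the unit. For a non-increasing homotopy from $K$ to $K'$, a continuation solution from $x$ to $x'$ has energy at most $\mathcal A_K(x)-\mathcal A_{K'}(x')$.

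\subsection{Selectors}
Fix a compact set $L\subset M$. A \emph{family over $\T^m$}, $m\geq0$, is a smooth function $K_q(t,x)$ of $(q,t,x)\in\T^m\times[0,1]\times M$ which depends only on $(q,t)$ for $x$ outside a compact set. In a smooth path of families this compact set is fixed. A \emph{critical chord} of $K$ is a pair $(q,\gamma)$, where $\gamma$ is a chord of $L$ of length $1$ for $K_q$ and
\[
\int_0^1\partial_qK_q(t,\gamma(t))\,dt=0 .
\]
Regard $K$ as a Hamiltonian on $M\times T^*\T^m$ which does not depend on the momentum $p$. Then $\dot q=0$ and $\dot p=-\partial_qK$, so the critical chords are exactly the chords of $L\times\T^m$. This device is also used in \cite{Vichery}.

A \emph{reparametrization} of $K$ is a family $r'(t)K_{q}(r(t),x)$, where $r:[0,1]\to[0,1]$ is smooth, non-decreasing and onto. Fix one such $r$ which is constant near $0$ and near $1$. The \emph{concatenation} $K^1*\dots*K^k$ is obtained by reparametrizing each $K^i$ with this $r$ and running the results one after another at $k$ times the speed.

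\begin{defi}
A \emph{selector} for $L$ assigns a real number $\ell(K)$ to every family over every $\T^m$, in such a way that the following hold.
\begin{enumerate}
\item[(S1)] For every smooth path of families $K^s$, $s\in[0,1]$,
\[
\ell(K^1)-\ell(K^0)\leq\sup\int_0^1\partial_sK^s_q(t,\gamma(t))\,dt,
\]
where the supremum is over all $s$ and all critical chords $(q,\gamma)$ of $K^s$.
\item[(S2)] $\ell(0)=0$ and $\ell(K^1*\dots*K^k)\leq\sum_i\ell(K^i)$.
\item[(S3)] Pulling a family back from $\T^m$ to $\T^m\times S^1$ does not change $\ell$.
\item[(S4)] Let $K$ be a family over $\T^m\times S^1$, with restrictions $K_u$ to $\T^m\times\{u\}$. Let $Z\subset S^1$ be finite and non-empty, with $\ell(K_u)<0$ for all $u\in Z$. Then $\ell(K-b)<0$ for some smooth $b:S^1\to[0,\infty)$ vanishing near $Z$.
\end{enumerate}
\end{defi}

\begin{lemma}
\label{lembasic}
Property (S1) alone implies the following.
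\begin{enumerate}
\item[a)] $\ell(K')-\ell(K)\leq\max_q\int_0^1\max_M(K'_q-K_q)\,dt$.
\item[b)] $\ell$ is invariant under reparametrization.
\item[c)] $\ell$ is invariant under diffeomorphisms of $\T^m$ isotopic to the identity.
\item[d)] For $m=0$ we have $\min_{[0,1]\times L}K\leq\ell(K)-\ell(0)\leq\max_{[0,1]\times L}K$.
\item[e)] For $m=0$ and a compactly supported Hamiltonian diffeomorphism $\vartheta$, the difference $\ell(K\circ\vartheta)-\ell(K)$ is bounded independently of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply (S1) to a path and, where needed, to its reverse. For a) take the linear path. For b) and d) take $K^s=r_s'(t)K(r_s(t),\cdot)$. Along any orbit $\gamma$ of $K^s$,
\[
\partial_sK^s(t,\gamma(t))=\frac{d}{dt}\Big(\partial_sr_s(t)\,K(r_s(t),\gamma(t))\Big).
\]
For $r_s(t)=(1-s)t+sr(t)$ the integral is zero. For $r_s(t)=st$ it is $K(s,\gamma(1))$, and $\gamma(1)\in L$. For c) take $K^s_q=K_{\varphi_s(q)}$ with $\varphi_s$ an isotopy. The integral in (S1) then vanishes on critical chords. For e) take $K\circ\vartheta_s$, where $\vartheta_s$ is generated by $S_s$. The integral in (S1) is then a difference of two values of $S_s$.
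\end{proof}

Let $\ell$ be a selector and let $K$ be a family which is $1$-periodic in $t$. By (S2) and Lemma \ref{lembasic}b), the sequence $\ell(K^{(k)})$ is subadditive. Hence the limit
\[
\zeta(K)=\lim_{k\to\infty}\ell(K^{(k)})/k
\]
exists. By Lemma \ref{lembasic}a), $\zeta$ is finite, commutes with adding constants, and is $1$-Lipschitz in the uniform norm. For autonomous $K$ and $a>0$ we have $\zeta(aK)=a\zeta(K)$, because $\ell(kaK)-\ell(\lfloor ka\rfloor K)$ is bounded.

\subsection{Supergradients}
\label{secsuper}
Let $f$ be a locally Lipschitz function on a finite dimensional vector space. We let $\partial^+f(c)$ be the set of limits of sequences $dg_i(c_i)$, where $c_i\to c$, the $g_i$ are smooth, and $f-g_i$ has a local maximum at $c_i$. The graph of $\partial^+f$ is closed.

If $f$ is differentiable at $c$, then $df(c)\in\partial^+f(c)$. To see this, assume $c=0$, $f(0)=0$ and $df(0)=0$. Given $\epsilon>0$, choose $0<r<\epsilon$ with $f<\epsilon r$ on the Euclidean sphere of radius $r$. Then $f(v)-\epsilon|v|^2/r$ has a local maximum inside this sphere, and there the derivative of $\epsilon|v|^2/r$ has norm at most $2\epsilon$.

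So $\partial^+f(c)$ contains the compact set of all limits of derivatives $df(c_i)$ with $c_i\to c$. The convex hull of that set is $\partial f(c)$ \cite[Theorem 2.5.1]{Clarke}. Therefore $\partial^+f(c)$ contains the extreme points of $\partial f(c)$.

\section{Proofs}
\label{secproofs}
In Sections \ref{secmax} and \ref{secchords}, $\ell$ is an arbitrary selector. Selectors are constructed in Sections \ref{secFloersel} and \ref{secsoftsel}.

\subsection{The maximum formula}
\label{secmax}
\begin{thm}
\label{thmmax}
For every $1$-periodic family $K$ over $\T^m$,
\[
\zeta(K)=\max_{q\in\T^m}\zeta(K_q).
\]
\end{thm}

A related phenomenon is the theorem of Mak--Sun--Varolgunes \cite{MSV} that a union of two Poisson commuting non-heavy sets is not heavy. Our proof adapts Bangert's trick of deforming an iterated loop one copy at a time \cite{Bangert}. The point of the next lemma is that the error $\max b$ is paid once and not $k$ times.

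\begin{lemma}
\label{lemBangert}
Let $G$ be a family over $\T^m\times S^1$. Let $Z\subset S^1$ be finite and non-empty, and let $b:S^1\to[0,\infty)$ be smooth and vanish near $Z$. For every $k$ there are diffeomorphisms $\varphi_1,\dots,\varphi_k$ of $S^1$, fixing $Z$ and preserving each component of $S^1\setminus Z$, such that
\[
\ell\big((G\circ\varphi_1)*\dots*(G\circ\varphi_k)\big)\leq k\,\ell(G-b)+\max b .
\]
\end{lemma}
\begin{proof}
Choose $k$ disjoint open arcs in each component of $S^1\setminus Z$. Choose $\varphi_i$, preserving orientation, so that $b\circ\varphi_i$ is supported in the union of the $i$-th arcs. Then $\sum_ib\circ\varphi_i\leq\max b$. The concatenations of the $G\circ\varphi_i$ and of the $(G-b)\circ\varphi_i$ differ by a function of $(t,u)$ whose time integral is this sum. By Lemma \ref{lembasic}a) and (S2), the left side is at most $\sum_i\ell((G-b)\circ\varphi_i)+\max b$. Now apply Lemma \ref{lembasic}c).
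\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmax}]
By induction it suffices to prove $\zeta(K)=\max_u\zeta(K_u)$ for a family over $\T^m\times S^1$.

\emph{Lower bound.} Fix $u_0\in S^1$, $n\in\N$ and $\epsilon>0$. Let $G$ be the pull-back of $K^{(n)}_{u_0}$ to $\T^m\times S^1$. Choose $b\geq0$, vanishing near $u_0$, with $G-b\leq K^{(n)}+\epsilon$. Since $G\circ\varphi_i=G$, Lemma \ref{lemBangert} and (S3) give
\[
\ell(K_{u_0}^{(nk)})\leq k\big(\ell(K^{(n)})+\epsilon\big)+\max b .
\]
Divide by $nk$, let $k\to\infty$, and then let $n\to\infty$. This gives $\zeta(K_{u_0})\leq\zeta(K)$.

\emph{Upper bound.} Since we may add constants, it suffices to assume $\zeta(K_u)<0$ for all $u$ and to show $\zeta(K)\leq0$. For each $u$ there is an $n$ with $\ell(K_u^{(n)})<0$. This inequality persists for nearby $u$ and for all multiples of $n$. By compactness one $n$ works for all $u$. Put $G=K^{(n)}$.

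Given $\epsilon>0$, choose $Z$ so that $|G_u-G_{u'}|\leq\epsilon$ whenever $u$ and $u'$ lie in the same component of $S^1\setminus Z$. By (S4) there is a $b$, vanishing near $Z$, with $\ell(G-b)<0$. The diffeomorphisms of Lemma \ref{lemBangert} satisfy $G\leq G\circ\varphi_i+\epsilon$. Hence for all $k$,
\[
\ell(K^{(nk)})=\ell(G*\dots*G)\leq k\epsilon+\max b .
\]
So $\zeta(K)\leq\epsilon/n$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection{From selectors to orbit segments}
\label{secchords}
\begin{prop}
\label{propfamily}
Let $K_q$ be $1$-periodic Hamiltonians on $M$, constant outside a common compact set and depending smoothly on $q$ near $q_0\in\R^m$. Suppose $g$ is smooth and $\zeta(K_q)-g(q)$ has a local maximum at $q_0$. Then there are $q_k\to q_0$ and chords $\gamma_k$ of $L$ of length $k$ for $K_{q_k}$ such that
\[
\frac1k\int_0^k\partial_qK_{q_k}(t,\gamma_k(t))\,dt\longrightarrow dg(q_0).
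\]
\end{prop}
\begin{proof}
Replacing $K_q$ by $K_q-g(q)$, we may assume $g=0$. We may also assume $q_0=0$. Pull $K$ back by a smooth map from $\T^m$ to a small neighbourhood of $0$ which is the identity near $0$. We get a family over $\T^m$ with $\zeta(K_q)\leq\zeta(K_0)$ for all $q$.

Let $f(q)=\sum_j\sin^2\pi q_j$. Theorem \ref{thmmax} gives $\zeta(K-f)=\zeta(K_0)=\zeta(K)$. Therefore
\[
\epsilon_k:=\tfrac1k\big(\ell(K^{(k)})-\ell(K^{(k)}-kf)\big)\longrightarrow0 .
\]
Apply (S1) to the path $K^{(k)}-skf$. It gives an $s_k\in[0,1]$ and a critical chord of $K^{(k)}-s_kkf$ whose parameter $q_k$ satisfies $f(q_k)\leq\epsilon_k+1/k$. Thus $q_k\to0$. After rescaling time, this chord becomes a chord $\gamma_k$ of length $k$ for $K_{q_k}$. Being critical means that
\[
\frac1k\int_0^k\partial_qK_{q_k}(t,\gamma_k(t))\,dt=s_k\,df(q_k),
\]
and the right side tends to $0$.
\end{proof}

\begin{prop}
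\label{propabstract}
The function $\sigma(c)=\zeta(H\circ\psi_c)$ is locally Lipschitz and obeys the bounds (\ref{eqcontrol}). The conclusions of Theorem \ref{thmmain} and Corollaries \ref{cormeasure} and \ref{corball} hold for it.
\end{prop}
\begin{proof}
The first sentence follows from Lemma \ref{lembasic}a) and d).

\emph{Theorem \ref{thmmain}.} By a diagonal argument, the set of pairs $(c,h)$ for which a) holds is closed, and likewise for b). So we may assume $h=dg(c)$, where $g$ is smooth, $\sigma\leq g$ near $c$, and $\sigma(c)=g(c)$.

Let $K_q=H\circ\psi_q$ for $q$ near $c$. The vector field $(\partial_{q_j}\psi_q)\circ\psi_q^{-1}$ is dual to the push-forward of $\eta_j$ by $\psi^1_{q_1}\cdots\psi^{j-1}_{q_{j-1}}$. This form equals $\eta_j+dv_{j,q}$ for functions $v_{j,q}$ depending smoothly on $q$. Since $dH(X_\eta)=\eta(X_H)$,
\[
\partial_{q_j}K_q=\big((\eta_j+dv_{j,q})(X_H)\big)\circ\psi_q .
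\]
The map $\psi_q$ sends chords of $L$ for $K_q$ to chords $\gamma$ of $L_q$ for $H$, and these stay in a fixed compact set. For chords of length $k$, the mean of $\partial_qK_q$ is therefore $\rho(\gamma)+O(1/k)$. Proposition \ref{propfamily} now gives a).

For b) use $K_{q,a}=aH\circ\psi_q$, with $a$ near $1$. The function $\zeta(K_{q,a})-ag(q)=a(\sigma-g)(q)$ has a local maximum at $(c,1)$. A chord of length $k$ for $K_{q,a}$ corresponds to a chord $\gamma$ of $L_q$ of length $ak$ for $H$. Along it, the mean of $\partial_qK$ is $a\rho(\gamma)+O(1/k)$ and the mean of $\partial_aK$ is $H(\gamma)$. For the chords given by Proposition \ref{propfamily}, these means tend to $dg(c)=h$ and to $g(c)=\sigma(c)$.

\emph{Corollary \ref{cormeasure}.} For $h\in\partial^+\sigma(c)$, let $\mu$ be a weak$^*$ limit point of the uniform measures on the $\gamma_k$. It is invariant by the Krylov--Bogolyubov argument, and $\rho(\mu)=h$. In the autonomous case use the chords from b). A continuous first integral is constant on each $\gamma_k$, and hence on $\supp(\mu)$. For $H$ itself the constant is $\sigma(c)$. A general $h\in\partial\sigma(c)$ is a finite convex combination of elements of $\partial^+\sigma(c)$, and we take the same combination of measures.

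\emph{Corollary \ref{corball}.} By a diagonal argument we may assume $|h|<\Delta/r$. By (\ref{eqcontrol}), the function $\sigma-\langle\cdot,h\rangle$ on $V$ is at least $\Delta$ at $0$ and less than $\Delta$ on the sphere of radius $r$. So it has a local maximum inside the sphere. Apply Proposition \ref{propfamily} to $H\circ\psi_q$, $q\in V$.
\end{proof}

\subsection{Proofs of the results of Section \ref{secFloer}}
\label{secFloersel}
Let $M$ be closed and $L$ monotone as in Section \ref{secFloer}. Put $N=M\times\T^m(q)\times\T^m(p)$ and $Y=L\times\T^m\times\{0\}$. Since $\pi_2(N,Y)=\pi_2(M,L)$, the Lagrangian $Y$ is monotone with the same minimal Maslov number. Its quantum homology is non-zero by the K\"unneth formula. For a family $K$ over $\T^m$ define $\ell(K)=l_Y(K)$.

By Proposition \ref{propabstract}, the next statement proves Theorem \ref{thmmain} and Corollaries \ref{cormeasure} and \ref{corball}. Our proof of (S4) isolates the continuation solutions of zero energy, as in Varolgunes' proof of the Mayer--Vietoris property \cite{Varolgunes}.

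\begin{prop}
\label{propFloer}
This $\ell$ is a selector.
\end{prop}
\begin{proof}
(S2) and (S3) follow from the properties listed in Section \ref{secprelim}.

\emph{Proof of (S1).} Let $A$ be larger than the supremum. Contractible chords of $Y$ are critical chords, so $\int\partial_sK^s\,dt<A$ along all contractible chords of all $K^s$. By compactness this remains true after a $C^\infty$-small perturbation of the path among all Hamiltonians on $N$. By parametric transversality and continuity of $l_Y$, we may thus assume that $K^s$ is non-degenerate for almost every $s$.

Near such an $s$, the actions of the capped contractible chords are countably many smooth functions of $s$. Their derivatives are the numbers $\int\partial_sK^s\,dt<A$. By spectrality, the Lipschitz function $s\mapsto l_Y(K^s)$ agrees with one of these functions at every point. So at almost every point its derivative agrees with one of their derivatives. Integrating gives $l_Y(K^1)-l_Y(K^0)\leq A$.

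\emph{Proof of (S4).} We work in $N\times\T^2(u,w)$ with the Lagrangian $Y\times\{w=0\}$, whose dimension we call $d$. Write $Z=\{u_1,\dots,u_n\}$. Choose a Morse function $\beta$ on $S^1$ whose local maxima are exactly the points of $Z$, with $\beta|_Z=0$. It suffices to show that $K+C\beta$ has negative spectral invariant for some $C>0$. Indeed, we can then take for $b$ a uniform approximation of $-C\beta$ which vanishes near $Z$.

By monotonicity we may replace $K$ by a slightly larger function on $[0,1]\times N\times S^1$. We do this so that still $l_Y(K_{u_j})<0$, and so that near each critical point of $\beta$ the Hamiltonian $K_u$ is independent of $u$ and non-degenerate. Let $I_j$ be a small arc around $u_j$ on which $K_u=K_{u_j}$. Let $\chi_j:S^1\to[0,1]$ vanish near $u_j$, equal $1$ outside $I_j$, and be monotone in $I_j$ on each side of $u_j$. Put
\[
P=K+C\beta,\qquad P^j=K+C(\beta-\chi_j).
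\]
For large $C$ the following three statements hold.
\begin{enumerate}
\item[(i)] $P^j\leq K_{u_j}$. By the product formula, $P^j$ has negative spectral invariant.
\item[(ii)] $P$ and all the $P^j$ have the same contractible chords. They are the products of a contractible chord of $K_v$ with the point $(v,0)$, where $v$ is a critical point of $\beta$. Indeed, on a contractible chord $u$ is constant and the $u$-derivative of the Hamiltonian has time integral zero, while $|(\beta-\chi_j)'|\geq|\beta'|$. These chords are non-degenerate, and the degrees of the generators do not depend on $C$ or $j$.
\item[(iii)] In degrees $d$ and $d+1$, the generators of $CF^{\geq0}(P)$ lie over $Z$ and those of $CF^{\geq0}(P^j)$ lie over $u_j$. Indeed, there are finitely many generators in these degrees. The action of one over $v$ is its action for $K_v$ plus $C\beta(v)$, respectively plus $C(\beta-\chi_j)(v)$.
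\end{enumerate}
Since $P=P^j$ near $u=u_j$, the complexes $CF^{\geq0}(P)$ and $\bigoplus_jCF^{\geq0}(P^j)$ have the same basis in degrees $d$ and $d+1$, with the same actions.

Consider the monotone linear homotopies from $P$ to the $P^j$. Their vector fields do not depend on the homotopy parameter near the chords in (ii). So the stationary solutions are regular if the almost complex structure does not depend on this parameter either. After a small generic perturbation of the almost complex structure, all solutions are regular. The continuation maps induce a chain map
\[
\Phi:CF^{\geq0}(P)\longrightarrow\bigoplus_jCF^{\geq0}(P^j).
\]
No solution raises the action. A solution between generators of equal action has zero energy, so it is stationary. Conversely, each generator over $u_j$ is joined to itself in the $j$-th summand by exactly one solution, the stationary one. In degrees $d$ and $d+1$, therefore, $\Phi$ is the identity plus a map which strictly lowers the action. So $\Phi$ is bijective in these two degrees, and hence injective on homology in degree $d$.

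By (i), the class of the unit is sent to zero. So it already vanishes in $H_d(CF^{\geq0}(P))$, and $P$ has negative spectral invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcot}]
Let $\ell(K)$ be the invariant $\ell_+$ of $K$ on $T^*(Q\times\T^m)$. Properties (S1)--(S3) follow as above.

For (S4) we use that $\ell_+(K)$ is the minimax value of the fundamental class for a generating function $W$, quadratic at infinity and normalized by the action. The slices $W_u$ are such functions for the $K_u$, and $W-b$ is one for $K-b$ (see \cite{MVZ} and \cite[Section 2]{Vichery}). Order the points $u_j\in Z$ cyclically and choose points $v_j$ between $u_j$ and $u_{j+1}$. Choose relative cycles $z_j$ in $\{W_{u_j}<0\}$ representing the fundamental class, and relative homologies $y_j$ from $z_j$ to $z_{j+1}$. Then
\[
\sum_j\big(z_j\times[v_{j-1},v_j]+y_j\times\{v_j\}\big)
\]
represents the fundamental class for $W$. Its support is compact, and on it $W<0$ for $u$ near $Z$. So $W-b<0$ on the whole support for a suitable $b$. Thus $\ell$ is a selector, and Proposition \ref{propabstract} applies.

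To control the action, we add one more parameter $r$ near $1$ in the proof of that proposition. With $\eta_q=\sum q_j\eta_j$ and $(x,\xi)\in T^*Q$, replace $H\circ\psi_q$ by
\[
K_{q,r}(t,x,\xi)=r^{-1}H(t,x,r\xi+\eta_q(x)).
\]
This divides the generating functions by $r$, so $\zeta(K_{q,r})=\sigma(q)/r$, and we use the test function $g(q)/r$. The map $(x,\xi)\mapsto(x,r\xi+\eta_q)$ sends orbits of $K_{q,r}$ to orbits of $H$. Under it, $-r^2\partial_rK$ becomes $H-\lambda(X_H)+\eta_q(X_H)$. By Proposition \ref{propfamily} the mean of this function tends to $g(c)=\sigma(c)$, as required. The parameter $a$ is added as before. The identity for measures follows by taking limits and convex combinations.
\end{proof}

\subsection{Proofs of the results of Section \ref{secsoft}}
\label{secsoftsel}
\begin{proof}[Proof of Theorem \ref{thmsoft}]
Put $N=M\times T^*\T^m$ and $Y=L\times\T^m$. For a family $K$ over $\T^m$, define $\ell(K)=\hat l_Y(K)$ by the formula of Definition \ref{defsoft}. We show that $\ell$ is a selector. The theorem then follows from Proposition \ref{propabstract} and Lemma \ref{lembasic}e).

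By (\ref{eqgauge}), at each time $t$ a gauge transform preserves inequalities between Hamiltonians and commutes with adding constants. Hence $\ell(K')\leq\ell(K)+\sup(K'-K)$. Gauge transforms can be pulled back, so the infimum for fixed $r$ is non-increasing in $r$. This gives (S3).

\emph{$\ell(0)=0$, and so $\ell$ is finite.} Clearly $\ell(0)\leq0$. Suppose that a gauge transform $G$ of $0$ satisfies $\int_0^1\max_{Y\times\T^r}G_t\,dt<0$. Then $G$ vanishes for $t$ near $0$ and $1$. So there is a smooth $\beta:S^1\to\R$ of mean zero with $G_t<\beta(t)$ on $Y\times\T^r$. We have $G+\tau=\tau\circ\Phi$, where $\Phi$ is a product of maps $\Phi_S$, regarded as Hamiltonian diffeomorphisms of $N\times T^*\T^r\times T^*S^1$. Thus $\Phi$ maps $Y\times\T^r\times S^1$ into $\{\tau<\beta(t)\}$. The Hamiltonian diffeomorphism $\tau\mapsto\tau-\beta(t)$ then moves it into $\{\tau<0\}$. After cutting off the isotopies, this contradicts stable non-displaceability.

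\emph{Proof of (S1).} Let $A$ be larger than the supremum. Fix $s_0$, and put $K=K^{s_0}$ and $F=\partial_sK^s|_{s=s_0}-A$. We shall prove that
\begin{equation}
\label{eqsecond}
\ell(K+sF)\leq\ell(K)+Cs^2\qquad(0<s\leq1)
\end{equation}
for some constant $C$. It follows that the continuous function $s\mapsto\ell(K^s)$ has upper right Dini derivative at most $A$ everywhere, which gives (S1).

Let $\phi^t$ be the flow of $K$ on $N$. Put $Y'=(\phi^1)^{-1}(Y)$ and $\bar F=\int_0^1F_t\circ\phi^t\,dt$. By the choice of $A$, we have $\bar F<0$ on $Y\cap Y'$. So there is a non-negative $P\in C_c^\infty(N)$ such that $R=\bar F+P$ vanishes near $Y\cap Y'$. The compact sets $Y\cap\supp R$ and $Y'\cap\supp R$ are disjoint. Choose $\chi\in C_c^\infty(N)$ equal to $0$ on the first and to $1$ on the second. Define $S$ by
\[
S_t\circ\phi^t=-\chi R+\int_0^t\big(F_{t'}\circ\phi^{t'}+P\big)\,dt' .
\]
Then $S_0=-\chi R$ and $S_1\circ\phi^1=(1-\chi)R$. Hence
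\begin{equation}
\label{eqS}
S_0=S_1=0\ \text{ on }Y,\qquad \partial_tS+dS(X_K)\geq F\ \text{ on }[0,1]\times N .
\end{equation}

Each of $K$, $F$ and $S$ is the sum of a family and a compactly supported function. Such functions are bounded and have complete flows, and their class is closed under $\partial_t$ and Poisson brackets. Apply formula (\ref{eqgauge}) to $K+sF$ and $sS$, ignoring for the moment the condition at $t=0,1$. Since $dK(X_S)=-dS(X_K)$, Taylor's formula and (\ref{eqS}) give, uniformly on $[0,1]\times N$,
\[
(K+sF)^{sS}=K+s\big(F-dS(X_K)-\partial_tS\big)+O(s^2)\leq K+Cs^2 .
\]

Now let $\chi_\delta:[0,1]\to[0,1]$ vanish near $0$ and $1$, equal $1$ on $[\delta,1-\delta]$, and satisfy $|\chi_\delta'|\leq2/\delta$. Then $G=(K+sF)^{s\chi_\delta S}$ is a gauge transform of $K+sF$, and $G_t\leq K_t+Cs^2$ for $t\in[\delta,1-\delta]$. For the other values of $t$, the restriction $G_t|_Y$ is bounded independently of $\delta$. Indeed, the flow of $S_t$ preserves $S_t$, so the only term involving $\chi_\delta'$ is $-s\chi_\delta'S_t$. By (\ref{eqS}), $S_t=O(\delta)$ on $Y$ for these $t$.

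Let $K'$ be any gauge transform of $K$ on $N\times T^*\T^r$. For small $\delta$, the functions defining it vanish for $t\notin[\delta,1-\delta]$. Apply the same transform to $G$. The result is at most $K'_t+Cs^2$ for $t\in[\delta,1-\delta]$, and equals $G_t$ otherwise. Hence
\[
\ell(K+sF)\leq\int_0^1\max_{Y\times\T^r}K'_t\,dt+Cs^2+O(\delta).
\]
Let $\delta\to0$ and take the infimum over $K'$. Since $C$ does not depend on $K'$, this proves (\ref{eqsecond}). From now on Lemma \ref{lembasic} is available.

\emph{Proof of (S2).} By Lemma \ref{lembasic}b), the reparametrization used in the concatenation does not change $\ell(K^i)$. Choose nearly optimal gauge transforms of the reparametrized families, with a common $r$. The functions defining them vanish near the ends of the time interval. So we can rescale them in time and apply them on the $k$ subintervals. The integrals in Definition \ref{defsoft} then add up.

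\emph{Proof of (S4).} Choose $r$ and, for each $u_j\in Z$, functions $S^{j,1},\dots,S^{j,n}$ which transform $K_{u_j}$ into a Hamiltonian $K_j'$ with $\int_0^1\max_{Y\times\T^r}K'_j\,dt<0$. Choose smooth functions $\beta_j(t)$ of mean zero with $K_j'<\beta_j$ on $[0,1]\times Y\times\T^r$. Let $\chi_j(u)$ be bump functions with disjoint supports, equal to $1$ near $u_j$. Put $\tilde K=K-\sum_j\chi_j\beta_j$. By Lemma \ref{lembasic}a), $\ell(K-b)=\ell(\tilde K-b)$ for every $b$.

Transform $\tilde K$ successively by the functions $\sum_j\chi_jS^{j,i}$, $i=1,\dots,n$, and call the result $K'$. These functions do not depend on the momentum conjugate to $u$. So their flows are complete and preserve $u$, and they transform $\tilde K-b$ into $K'-b$. At $u=u_j$ we have $K'=K_j'-\beta_j$. By compactness, $K'<0$ on $[0,1]\times Y\times\T^r\times U$ for a neighbourhood $U$ of $Z$ in the zero section $S^1$. Take $b\geq0$ vanishing near $Z$ and very large outside $U$. Then $K'-b<0$ on $[0,1]\times Y\times\T^r\times S^1$, so $\ell(K-b)<0$.
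\end{proof}

\begin{proof}[Proof of Proposition \ref{propkappa}]
The bounds hold because $L_c$ is non-displaceable. Symplectic isotopies with equal flux have endpoints which differ by a Hamiltonian diffeomorphism. So if $\eta$ is a closed form in the class $v$, the time-$s$ map $\vartheta_s$ of $X_\eta$ sends Hamiltonian images of $L_{q}$ to Hamiltonian images of $L_{q+sv}$. Taking $\eta=\sum v_j\eta_j$ shows that $\kappa$ is Lipschitz.

Let $\mathcal R$ be the set of rotation vectors of invariant measures on the level $\{H=\kappa(c)\}$. It is non-empty, compact and convex. Fix $v\in H^1(M;\R)$ and $A>\max_{\mathcal R}\langle v,\cdot\rangle$. Average a representative of $v$ along the flow of $H$ over a long time. By the Krylov--Bogolyubov argument, the resulting form $\eta\in v$ satisfies $dH(X_\eta)=\eta(X_H)<A$ on this level, and hence near it. Therefore
\[
\max_{\vartheta_s(B)}H\leq\max_BH+As
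\]
for all small $s>0$ and all compact $B$ with $\max_BH$ close to $\kappa(c)$. It follows that $\kappa(q+sv)\leq\kappa(q)+As$ for $q$ near $c$ and small $s>0$. So $\langle v,h\rangle\leq A$ for all $h\in\partial\kappa(c)$. Since $v$ and $A$ were arbitrary, $\partial\kappa(c)\subset\mathcal R$.
\end{proof}

\subsection{Proof of Lemma \ref{lemex}}
\label{secexproof}
Let $H$ be $H_1$ or $H_2$, and let $H_{u,p}$ be the function on $S^2$ obtained by fixing $u$ and $p$. The map $\psi_c$ is a translation of the tori which shifts $p$ by $c'$. Interpolate linearly between $H\circ\psi_c$ and the function obtained from it by setting $p=0$. Every Hamiltonian on this path preserves $p$, so its chords of $L$ lie in $\{p=0\}$, where the path is constant. By (S1), the two ends have the same homogenized spectral invariant.

The second end is a family over $\T^{1+n}(u,\theta)$ of Hamiltonians on $S^2$. Theorem \ref{thmmax}, applied to the selector of Proposition \ref{propFloer} for $E\subset S^2$, gives
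\[
\sigma_{H:L}(c)=\max_u\zeta(H_{u,c'}).
\]
For $H_1$ the functions $H_{u,c'}$ are constant, and the formula follows.

For $H_2$, since $f>0$, it suffices to show that $\zeta(F)=0$ for $F=Axz+By$ with $A>0$. By Lemma \ref{lembasic}d) and e), this holds if $F$ vanishes on a Hamiltonian image of $E$, that is, on an embedded circle which bisects the area. If $B=0$, take $\{z=0\}$. If $B\neq0$, then $\{F=0\}$ is the graph of $y=-Axz/B$ over the smooth star-shaped curve
\[
x^2+z^2+(A/B)^2x^2z^2=1 .
\]
So it is an embedded circle, and its two sides are $\{F>0\}$ and $\{F<0\}$. The rotation $(x,y,z)\mapsto(-x,-y,z)$ exchanges them, so they have equal area. \qed

\end{document}
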